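\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylemma}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Lc{\mathcal{L}}
\def\Volume{{\rm Volume}}
\def\vol{{\rm vol}}
\def\d{\partial}
\def\a{\alpha}
\def\l{\lambda}
\def\G{\Gamma}
\def\eps{\varepsilon}

\title{Demazure characters and Kogan faces without mitosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kiritchenko, Smirnov and Timorin that expresses Demazure characters, and hence Schubert cycles, through faces of Gelfand--Zetlin polytopes. The proof reduces the theorem to an identity for a geometric progression whose end terms are marked by idempotents.
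\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the description of Schubert varieties by faces of the Gelfand--Zetlin polytope $P_\l$ found by Kiritchenko, Smirnov and Timorin \cite{KST}. To a permutation $w$ they attach a collection of faces of $P_\l$, the {\em reduced Kogan faces} with permutation $w$. Their main theorem \cite[Theorem 5.1]{KST} says that the Demazure character of the Schubert variety $X^w$ is the exponential sum over the integer points in the union of these faces (Theorem \ref{t.Demazure} below). It implies that the sum of the same faces represents the cycle $[X^w]$ in the polytope ring \cite[Theorem 4.3]{KST} (Theorem \ref{t.cycles} below). We prove both statements.

The difficulty is that the faces overlap. In \cite{KST}, they are generated by the mitosis of Knutson and Miller \cite{KnM,Mi}. The overlaps are then controlled by grouping faces into classes under ladder moves, by showing that the classes intersect like the faces of a simplex, and by inclusion--exclusion. A separate argument is needed for the faces that have no offspring.

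We work with points rather than faces, and with all permutations at once. The equations satisfied by a point $z\in P_\l$ define a product $h(z)$ of sorting operators $h_1,\dots,h_{n-1}$. The point lies in the union of faces for $w$ exactly when $h(z)$ sorts $w$. If $p(z)$ is the weight of $z$ and $T_i^-$ is the Demazure operator, then the theorem comes down to the identity
$$
T_i^-Z=h_iZ,\qquad\text{where}\quad Z=\sum_{z\in P_\l\cap\Z^d}e^{p(z)}h(z).
$$
When all rows of the Gelfand--Zetlin table but the $i$-th are fixed, the sum $Z$ splits into a product with one factor for each entry of that row. This leaves an identity for a single segment (Lemma \ref{l.segment}), which is checked in a few lines. The only results that we quote in the proof of Theorem \ref{t.Demazure} are the Demazure character formula, which is also the starting point of \cite{KST}, and the exchange property of the symmetric group.

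Other approaches are known. Kogan and Miller \cite{KM} obtain the faces from a toric degeneration. Fujita \cite{Fu} identifies their integer points with Demazure crystals, using crystal bases and string parametrizations. Presnova and Smirnov \cite{PrS} extend the theorem to Lascoux polynomials by means of a cellular decomposition of $P_\l$.

The work closest to ours is that of Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} (see also \cite{BS,Y}). Up to conventions, $h(z)$ is their nondescending product of a Gelfand--Zetlin pattern. They show that it gives the boundary permutation of a state in a colored five-vertex model, and that the partition functions of this model are Demazure atoms, by a Yang--Baxter equation for the model. Theorem \ref{t.Demazure} can be assembled from these results by summing atoms over a Bruhat interval, and our identity for $Z$ is in substance their recursion. Our contribution is a direct proof of it. The lattice model, its $R$-matrix and the translation between states and patterns are all replaced by the factorization \eqref{e.factor} and Lemma \ref{l.segment}.

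Several further ideas are borrowed. Generating functions on which divided differences act as multiplication by generators of an algebra go back to Fomin and Stanley \cite{FS} and Fomin and Kirillov \cite{FK}. Moving one factor through a product by a local relation is Baxter's train argument \cite{Ba}. Lemma \ref{l.sort} is a standard property of Demazure products (cf. \cite[Section 3]{KnM04}). The slicing of $P_\l$ into parallelepipeds and the passage from characters to cycles through degrees come from \cite{KST}.

The plan is as follows. Section \ref{s.GZ} contains the definitions of Kogan faces and of the polytope ring. In Section \ref{s.Demazure}, we state the two theorems and reduce them to the identity for $Z$ (Key Lemma \ref{l.key}), which is proved in Section \ref{s.key}. The proof of the character formula occupies Subsection \ref{ss.sorting} and Section \ref{s.key}. Subsections \ref{ss.ring} and \ref{ss.degrees} are needed only for Schubert cycles.

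\section{Gelfand--Zetlin polytope and its faces}\label{s.GZ}

\subsection{Kogan faces}
We use the conventions of \cite{KST}. Call $\l=(\l_1,\dots,\l_n)\in\Z^n$ {\em dominant} if $\l_1\le\dots\le\l_n$, and {\em strictly dominant} if these inequalities are strict. Put $d=n(n-1)/2$ and $\l_{0,j}=\l_j$. For a dominant $\l$, the {\em Gelfand--Zetlin polytope} $P_\l\subset\R^d$ is given by
$$
\l_{i-1,j}\le\l_{i,j}\le\l_{i-1,j+1},\qquad 1\le i\le n-1,\quad 1\le j\le n-i.
$$
The coordinates $\l_{i,1},\dots,\l_{i,n-i}$ form the {\em $i$-th row}.

Consider the $d$ equations
$$
E_{i,j}:\quad \l_{i,j}=\l_{i-1,j},
$$
and label $E_{i,j}$ by the transposition $s_{i+j-1}\in S_n$, where $s_k=(k,k+1)$. Order the equations by decreasing $i$, and for equal $i$ by increasing $j$. Their labels then spell the reduced word
$$
(s_{n-1})(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1})
$$
of the longest permutation $w_0$.

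Any set of these equations cuts out a {\em Kogan face} $F=F_\l$ of $P_\l$, and their labels form a subword of this word. If the subword is reduced, then $F$ is called {\em reduced}, and $w(F)$ denotes the product of its letters. (When $\l$ is not strictly dominant, a Kogan face is understood to come with its set of equations.) We write
$$
U_w=\bigcup_{w(F)=w}F_\l .
$$
Here and below, the condition $w(F)=w$ includes the requirement that $F$ be a reduced Kogan face. In particular, $U_e=P_\l$, and $U_{w_0}$ is the {\em Kogan vertex} $\l_{i,j}=\l_j$.

\subsection{Polytope ring}\label{ss.ring}
In this subsection, $\l$ is strictly dominant. All such $P_\l$ have the same normal fan, and $\Volume(P_\l)$ is a polynomial in $\l$. The {\em polytope ring} $R_P$ is the quotient of $\Z[\d/\d\l_1,\dots,\d/\d\l_n]$ by the annihilator of this polynomial. Volumes of faces are always normalized by the integer lattice.

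Fix a {\em resolution} $Q$, that is, an integer polytope whose normal fan is a simplicial subdivision of the normal fan of $P_\l$ with no new rays. Each primitive facet normal $\xi_\G$ is, up to sign, a basis covector or a difference of two. Such a system is totally unimodular, so $Q$ is integrally simple. The volume of a polytope $\{\xi_\G\le H_\G\}$ with the same normal fan as $Q$ is a polynomial $\vol_Q$ in the support numbers $H_\G$. We use the following standard fact (see \cite{T}): if several distinct facets $\G$ meet, then the product of the corresponding operators $\d/\d H_\G$ takes $\vol_Q$ to the volume of their intersection.

The ring $R_Q$ is the quotient of $\Z[\d/\d H_\G]$ by the annihilator of $\vol_Q$. For a Kogan face $F$, let $[F]\in R_Q$ be the product of the operators $\d/\d H_\G$ over the facets given by the equations of $F$. The support numbers of $P_\l$ are linear in $\l$, so
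$$
\pi(D)=(D\vol_Q)(P_\l)
$$
is a polynomial in $\l$ for every $D\in R_Q$. The module $M_{Q,P}$ of \cite{KST} is by definition $R_Q/\ker\pi$, and we identify it with the image of $\pi$. The ring $R_P$ is embedded in $M_{Q,P}$ by $D\mapsto D\,\Volume(P_\l)$.

\begin{lemma}\label{l.volume}
A Kogan face $F$ given by $k$ equations has dimension $d-k$, and $\pi[F]=\Volume(F_\l)$.
\end{lemma}

\begin{proof}
At the Kogan vertex, all inequalities $\l_{i,j}\le\l_{i-1,j+1}$ are strict. Hence, near this vertex, $P_\l$ is the positive orthant in the coordinates $\l_{i,j}-\l_{i-1,j}$. This gives the dimension and shows that the normal cone of $F$ is simplicial. As $Q$ has no new rays, this cone is also the normal cone of a face $\tilde F$ of $Q$. For $\eps>0$, the polytope $P_\l+\eps Q$ has the same normal fan as $Q$, and its face with this normal cone is $F_\l+\eps\tilde F$. So $([F]\vol_Q)(P_\l+\eps Q)=\Volume(F_\l+\eps\tilde F)$. Let $\eps$ tend to $0$.
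\end{proof}

\section{Demazure characters and Schubert cycles}\label{s.Demazure}

\subsection{Characters}
Let $B$ and $B^-$ be the upper and lower triangular subgroups of $GL_n(\C)$, and let $X=GL_n(\C)/B$ be the variety of complete flags $W_1\subset\dots\subset W_n=\C^n$. The {\em Schubert variety} $X^w$ is the closure of $B^-wB/B$. Its codimension is the length $l(w)$. Denote by $\Lc_i$ the line bundle with fibers $W_i/W_{i-1}$, and put $\Lc_\l=\bigotimes_i\Lc_i^{\otimes\l_i}$. The {\em Demazure character} $\chi^w(\l)$ is the character of the diagonal torus on $H^0(X^w,\Lc_\l)^*$.

We write weights in the standard coordinates of $\Lambda=\Z^n$. In these coordinates, $H^0(X,\Lc_\l)^*$ has highest weight $(-\l_1,\dots,-\l_n)$. The simple root $\a_i$ is the $i$-th basis vector minus the $(i+1)$-st, and $s_i$ interchanges these two vectors. The Demazure operators act on the group ring $\Z[\Lambda]$ by
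$$
T_i^-f=\frac{f-e^{\a_i}s_i(f)}{1-e^{\a_i}}.
$$
The Demazure character formula \cite{A} states that, for every dominant $\l$,
\begin{equation}\label{e.Dem}
\chi^{w_0}(\l)=e^{(-\l_n,\dots,-\l_1)},\qquad
\chi^{s_iw}(\l)=T_i^-\chi^w(\l)\quad\text{if } l(s_iw)<l(w).
\end{equation}

For $z\in P_\l$, let $u_i$ be the sum of the $i$-th row, with $u_0=\l_1+\dots+\l_n$ and $u_n=0$. The {\em weight} of $z$ and the {\em character} of a subset $U\subset P_\l$ are
$$
p(z)=(u_1-u_0,\ u_2-u_1,\ \dots,\ u_n-u_{n-1}),\qquad
\chi(U)=\sum_{z\in U\cap\Z^d}e^{p(z)}.
$$

\begin{thm}\label{t.Demazure}
For every dominant $\l$ and every $w\in S_n$,
$$
\chi^w(\l)=\chi\Bigl(\bigcup_{w(F)=w}F_\l\Bigr).
$$
\end{thm}

Kaveh \cite{Ka} showed that $\d/\d\l_i\mapsto c_1(\Lc_i)$ defines an isomorphism from $R_P$ to the Chow ring of $X$. Thus the Schubert cycle $[X^w]$ is an element of $R_P\subset M_{Q,P}$.

\begin{thm}\label{t.cycles}
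For every $w\in S_n$ and every resolution $Q$,
$$
[X^w]=\pi\Bigl(\sum_{w(F)=w}[F]\Bigr).
$$
\end{thm}

\subsection{Degrees}\label{ss.degrees}
We first derive Theorem \ref{t.cycles} from Theorem \ref{t.Demazure}.

\begin{cor}\label{c.degree}
For every strictly dominant $\l$,
$$
\int_X[X^w]\exp c_1(\Lc_\l)=\sum_{w(F)=w}\Volume(F_\l).
$$
\end{cor}

\begin{proof}
Theorem \ref{t.Demazure} for $k\l$ gives $\dim H^0(X^w,\Lc_\l^{\otimes k})=|kU_w\cap\Z^d|$. Divide by $k^r$, where $r=d-l(w)$, and let $k\to\infty$. Since $\Lc_\l$ is ample, the left side tends to $\int_X[X^w]c_1(\Lc_\l)^r/r!$. By Lemma \ref{l.volume}, the faces in $U_w$ have dimension $r$ and their pairwise intersections have smaller dimension. So the right side tends to the sum of their volumes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cycles}]
For $w=e$, the corollary reads
$$
\Volume(P_\l)=\int_X\exp\bigl(\l_1c_1(\Lc_1)+\dots+\l_nc_1(\Lc_n)\bigr).
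$$
Applying $\d/\d\l_i$ multiplies the integrand by $c_1(\Lc_i)$. Hence the image of $[X^w]$ in $M_{Q,P}$ is the polynomial $\int_X[X^w]\exp c_1(\Lc_\l)$. By Corollary \ref{c.degree} and Lemma \ref{l.volume}, it agrees with $\sum_{w(F)=w}\pi[F]$ at all strictly dominant $\l$, and therefore identically.
\end{proof}

\subsection{Sorting operators}\label{ss.sorting}
Define maps $h_1,\dots,h_{n-1}:S_n\to S_n$, written on the right of their arguments, by
$$
w\cdot h_i=\begin{cases}s_iw&\text{if } l(s_iw)<l(w),\\ w&\text{otherwise.}\end{cases}
$$
In other words, $h_i$ puts the $i$-th and $(i+1)$-st terms of the sequence $w^{-1}(1),\dots,w^{-1}(n)$ in increasing order. It follows that
$$
h_i^2=h_i,\qquad h_ih_j=h_jh_i\ \text{ for }|i-j|\ge2,\qquad h_ih_{i+1}h_i=h_{i+1}h_ih_{i+1},
$$
since both sides of the last relation sort three consecutive terms. Let $H$ be the monoid generated by these maps (the $0$-Hecke monoid).

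\begin{lemma}\label{l.sort}
A word $s_{i_1}\cdots s_{i_k}$ contains a reduced word of $w$ as a subword if and only if $w\cdot h_{i_1}\cdots h_{i_k}=e$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Put $i=i_1$, and call $s_{i_2}\cdots s_{i_k}$ the tail. By induction, it is enough to show that the word contains a reduced word of $w$ if and only if the tail contains one of $w\cdot h_i$. If $l(s_iw)>l(w)$, this holds because no reduced word of $w$ begins with $s_i$.

Let $l(s_iw)<l(w)$. A reduced word of $s_iw$ in the tail, preceded by $s_i$, is a reduced word of $w$. Conversely, take a subword that is a reduced word of $w$. If it uses the first letter, delete that letter. If not, delete the letter provided by the exchange property \cite[Section 1.5]{BB}. In both cases we get a reduced word of $s_iw$ in the tail.
\end{proof}

For $z\in P_\l$, let $h(z)\in H$ be the ordered product of the elements $h_{i+j-1}$ over all equations $E_{i,j}$ that hold at $z$. A Kogan face contains $z$ exactly when its equations are among these. So Lemma \ref{l.sort} gives
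\begin{equation}\label{e.union}
U_w=\{z\in P_\l\mid w\cdot h(z)=e\}.
\end{equation}
In the monoid algebra of $H$ over $\Z[\Lambda]$, consider the element
$$
Z=\sum_{z\in P_\l\cap\Z^d}e^{p(z)}h(z).
$$
The operators $s_i$ and $T_i^-$ act on this algebra through the coefficients.

\begin{keylemma}\label{l.key}
For $i=1,\dots,n-1$, we have $T_i^-Z=h_iZ$.
\end{keylemma}

The lemma is proved in Subsection \ref{ss.fibers}.

\begin{proof}[Proof of Theorem \ref{t.Demazure}]
Let $\phi_w$ be the $\Z[\Lambda]$-linear functional that takes $h\in H$ to $1$ if $w\cdot h=e$, and to $0$ otherwise. Then $\phi_w(Z)=\chi(U_w)$ by \eqref{e.union}, and $\phi_w(h_ih)=\phi_{w\cdot h_i}(h)$ by definition. Applying $\phi_w$ to Key Lemma \ref{l.key}, we get
$$
T_i^-\chi(U_w)=\chi(U_{s_iw})\quad\text{if } l(s_iw)<l(w).
$$
The set $U_{w_0}$ is the Kogan vertex, whose weight is $(-\l_n,\dots,-\l_1)$. Thus the characters $\chi(U_w)$ satisfy both conditions \eqref{e.Dem}, and $\chi(U_w)=\chi^w(\l)$ by descending induction on $l(w)$.
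\end{proof}

\section{Idempotents on parallelepipeds}\label{s.key}

\subsection{Segments}
We work in a ring with a central invertible element $t$. For an element $g$, put
$$
R(g)=1-(1-t)g,\qquad\text{so that}\quad R(1)=t.
$$
The symbol $g^{[C]}$ stands for $g$ if the condition $C$ holds, and for $1$ if it does not.

\begin{lemma}\label{l.segment}
Let $g$ and $g'$ be idempotents with $gg'g=g'gg'$. For integers $\mu\le\nu$, put
$$
f=\sum_{y=\mu}^{\nu}t^{y}\,(g')^{[y=\nu]}g^{[y=\mu]},\qquad
f^*=\sum_{y=\mu}^{\nu}t^{\mu+\nu-y}\,(g')^{[y=\nu]}g^{[y=\mu]}.
$$
Then $R(g)f=f^*R(g')$.
\end{lemma}

\begin{proof}
We must show that $f-f^*=(1-t)(gf-f^*g')$. If $\mu=\nu$, then $f=f^*=t^\mu g'g$, and both sides vanish because $gg'g=g'gg'$. If $\mu<\nu$, let $\sigma$ be the sum of $t^y$ over $\mu<y<\nu$. Then $f=t^\mu g+\sigma+t^\nu g'$ and $f^*=t^\nu g+\sigma+t^\mu g'$, whence
$$
f-f^*=(t^\mu-t^\nu)(g-g'),\qquad gf-f^*g'=(t^\mu+\sigma)(g-g').
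$$
Finally, $(1-t)(t^\mu+\sigma)=t^\mu-t^\nu$.
\end{proof}

\subsection{Fibers and proof of Key Lemma \ref{l.key}}\label{ss.fibers}
Fix $i$, and put $t=e^{\a_i}$ and $m=n-i$. Multiplied by $1-t$, the Key Lemma becomes
\begin{equation}\label{e.goal}
R(h_i)Z=t\,s_i(Z).
\end{equation}
Group the integer points of $P_\l$ into {\em fibers} by fixing all rows except the $i$-th. We will prove \eqref{e.goal} for the part $Z_\Pi$ of $Z$ that comes from a single nonempty fiber $\Pi$.

Denote the rows $i-1$, $i$ and $i+1$ by $(a_1,\dots,a_{m+1})$, $(y_1,\dots,y_m)$ and $(b_1,\dots,b_{m-1})$, and set $b_0=-\infty$, $b_m=+\infty$. Then $\Pi$ consists of the integer points of the parallelepiped
$$
\mu_j\le y_j\le\nu_j,\qquad \mu_j=\max(a_j,b_{j-1}),\quad \nu_j=\min(a_{j+1},b_j).
$$

First, we compute the weights. The vector $\gamma=p(z)-u_i\a_i$ is constant on $\Pi$, and $s_i$ acts on $p(z)$ by replacing $u_i$ with $u_{i-1}+u_{i+1}-u_i$. We have $\mu_1=a_1$, $\nu_m=a_{m+1}$, and $\nu_{j-1}+\mu_j=a_j+b_{j-1}$ for $2\le j\le m$. Hence $\sum_j(\mu_j+\nu_j)=u_{i-1}+u_{i+1}$, and
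\begin{equation}\label{e.weights}
e^{p(z)}=e^\gamma\prod_{j=1}^m t^{y_j},\qquad
s_i(e^{p(z)})=e^\gamma\prod_{j=1}^m t^{\mu_j+\nu_j-y_j}.
\end{equation}

Next, we compute $h(z)$. For $j=1,\dots,m+1$, put
$$
g_j=\begin{cases}h_{i+j-1}&\text{if } b_{j-1}\le a_j,\\ 1&\text{otherwise.}\end{cases}
$$
In particular, $g_1=h_i$ and $g_{m+1}=1$. The $g_j$ are idempotents, and $g_j$ commutes with $g_k$ for $|j-k|\ge2$. Moreover, $g_jg_{j+1}g_j=g_{j+1}g_jg_{j+1}$: this is the braid relation unless one of the two elements is $1$, in which case both sides equal the other element.

Only the equations $E_{i,j}$ and $E_{i+1,j}$ involve the $i$-th row. The equation $E_{i,j}$ reads $y_j=a_j$. It holds if and only if $y_j=\mu_j$ and $b_{j-1}\le a_j$, so it contributes the factor $g_j^{[y_j=\mu_j]}$ to $h(z)$. The equation $E_{i+1,j}$ reads $y_j=b_j$. It holds if and only if $y_j=\nu_j$ and $b_j\le a_{j+1}$, so it contributes $g_{j+1}^{[y_j=\nu_j]}$. (For $j=m$, there is no such equation, and this factor is $1$.) With all products taken in the order $j=1,\dots,m$, we obtain
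$$
h(z)=h'\Bigl(\prod_jg_{j+1}^{[y_j=\nu_j]}\Bigr)\Bigl(\prod_jg_j^{[y_j=\mu_j]}\Bigr)h''
=h'\prod_j\Bigl(g_{j+1}^{[y_j=\nu_j]}g_j^{[y_j=\mu_j]}\Bigr)h''.
$$
The second equality holds because $g_j$ commutes with $g_{j+2},\dots,g_{m+1}$. The elements $h'$ and $h''$ collect the equations $E_{k,j}$ with $k\ge i+2$ and $k\le i-1$, respectively, and are constant on $\Pi$. The element $h'$ involves only generators with indices at least $i+2$, so it commutes with $h_i$.

The $j$-th factor of the last product depends on $y_j$ alone. Let $f_j$ and $f_j^*$ be the sums of Lemma \ref{l.segment} for $g=g_j$, $g'=g_{j+1}$, $\mu=\mu_j$ and $\nu=\nu_j$. Summing over $\Pi$ and using \eqref{e.weights}, we get
\begin{equation}\label{e.factor}
Z_\Pi=e^\gamma h'f_1\cdots f_m\,h'',\qquad
s_i(Z_\Pi)=e^\gamma h'f_1^*\cdots f_m^*\,h''.
\end{equation}
Now apply Lemma \ref{l.segment} $m$ times:
$$
R(g_1)f_1f_2\cdots f_m=f_1^*R(g_2)f_2\cdots f_m=\dots=f_1^*\cdots f_m^*R(g_{m+1}).
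$$
Since $R(g_1)=R(h_i)$ commutes with $h'$ and $R(g_{m+1})=t$, this gives $R(h_i)Z_\Pi=t\,s_i(Z_\Pi)$. Summation over all fibers yields \eqref{e.goal}. This proves Key Lemma \ref{l.key}, and with it Theorems \ref{t.Demazure} and \ref{t.cycles}.\qed

\begin{example}
Take $\l=(0,1,2)$, $i=1$ and the fiber $\l_{2,1}=1$. It is the square $0\le y_1\le1\le y_2\le2$, and $(g_1,g_2,g_3)=(h_1,h_2,1)$. We have
$$
f_1f_2=(h_1+th_2)(th_2+t^2),\qquad f_1^*f_2^*=(th_1+h_2)(t^2h_2+t),
$$
and indeed
$$
\frac{f_1f_2-tf_1^*f_2^*}{1-t}=(t+t^2+t^3)h_1h_2+t^2h_1=h_1f_1f_2.
$$
\end{example}

\end{document}
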